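# Superintegrability in a non-conformally-flat space from two triangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Kress and Miller proved that a curvature-corrected generalisation of the Tremblay–Turbiner–Winternitz Hamiltonian, on a four-dimensional space that is not conformally flat, is maximally superintegrable. We give a short proof, valid in every dimension, that uses no eigenfunctions, special functions or recurrence relations. The extra symmetries exist because two block triangular matrices share an eigenvalue. Their independence follows from the eigenvalue equation. The same matrices give a closed formula for the symmetries and the polynomial closure of the known subalgebras.

## 1. Introduction

### 1.1 The theorem

Fix $n\ge1$, positive rationals $k_1,\dots,k_n$, and complex numbers $\omega,\beta_1,\dots,\beta_{n+1}$. Put $k_0=1$ and $k_{n+1}=k_n$. On the region $r>0$, $0<k_i\theta_i<\pi/2$, let

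$$
s_0=r^2,\qquad s_i=\sin^2(k_i\theta_i),\qquad 
\mathbf g=dr^2+\sum_{i=1}^n s_0\cdots s_{i-1}\,d\theta_i^2 .
$$

Set $c_i=\tfrac14(n-i)^2(k_{i-1}^2-k_i^2)$ and $L_{n+1}=\beta_{n+1}$. Define

$$
\begin{aligned}
L_i&=\partial_{\theta_i}^2+(n-i)k_i\cot(k_i\theta_i)\,\partial_{\theta_i}
+\frac{\beta_i}{\cos^2(k_i\theta_i)}+\frac{L_{i+1}+c_{i+1}}{\sin^2(k_i\theta_i)}
\qquad(1\le i\le n),\\
H=L_0&=\partial_r^2+\frac nr\,\partial_r-\omega^2r^2+\frac{L_1+c_1}{r^2}.
\end{aligned}
$$

Then $H=\nabla^2+V_0+\hat V$. Here $\nabla^2$ is the Laplacian of $\mathbf g$, the classical potential $V_0$ collects the terms in $\omega$ and the $\beta_i$, and the quantum correction $\hat V$ collects the terms in the $c_i$.

The case $n=3$ is exactly the system of [1], with

$$
\hat V=\frac{1-k_1^2}{r^2}+\frac{k_1^2-k_2^2}{4r^2\sin^2(k_1\theta_1)} .
$$

**Theorem.**

**(a)** *The operators $L_0,\dots,L_n$ commute. There are differential operators $Y_1,\dots,Y_n$, with $[L_j,Y_i]=0$ for all $j\ne i$, such that the principal symbols of*

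$$
L_0,\dots,L_n,\ Y_1,\dots,Y_n
$$

*are functionally independent. In particular, these $2n+1$ operators commute with $H$ and are algebraically independent, so $H$ is maximally superintegrable.*

**(b)** *For $n=3$, the metric is conformally flat if and only if $k_1=k_2$, and $\hat V=-\mathcal R/6-\mathcal W/24$. Here $\mathcal R$ is the scalar curvature, $W_{abcd}$ is the Weyl tensor, and $\mathcal W$ is the square root of $3W_{abcd}W^{abcd}$ with the sign of $k_1^2-k_2^2$.*

Algebraic independence means that no nonzero polynomial in $2n+1$ commuting variables vanishes on the operators, however each of its monomials is ordered or symmetrised.

### 1.2 Previous results

The case $n=1$ is the system of Tremblay, Turbiner and Winternitz [2]. Quesne [3] proved its quantum superintegrability for odd $k_1$. Kalnins, Kress and Miller gave two proofs for all rational $k_1$. The first [4] solves an eight-term recurrence with $4\times4$ matrix coefficients on a planar lattice. The second [5] is simpler and uses recurrence relations of special functions.

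For $n=3$, the same authors proved the classical result in [6] and the quantum result in [1]. The quantum proof has five stages:

1. Solve the separated equations by Laguerre and Jacobi functions.
2. Obtain three pairs of raising and lowering operators from identities for those functions.
3. Compose these operators, with shifted quantum numbers, so as to preserve the energy.
4. Use a reflection symmetry to replace the quantum numbers by operators.
5. Pass from identities on eigenfunctions to identities of operators, by the Wronskian argument of [5].

Algebraic independence is then stated to be clear from the construction. The paper also finds polynomially closed subalgebras and remarks that the method extends to higher dimensions.

Later treatments of related systems obtain ladder and shift operators by factorisation [7, 8, 9]. They still construct those operators explicitly and compose them. The quantum corrections were re-examined in [10] for quadratic integrals. The ladder argument is the simplest previous proof of the theorem that I know.

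### 1.3 What is new

The contribution is the proof of (a) in Section 2. It replaces the five stages by the computation of one $2\times2$ matrix, the same for the radial variable and for every angle. The matrix depends only on leading coefficients. No ladder operator has to be found, and all identities are operator identities from the start. Independence is proved in full, at the level of principal symbols, without computing the symbols of the $Y_i$.

Section 3 checks (b). Section 4 is not needed for the theorem. It gives a closed formula for the symmetries, determines their exact orders, and recovers polynomial closure.

Several ingredients are borrowed.

- Writing operators with the separation operators on the right, where they act as parameters, is the canonical form of [4].
- In two dimensions, [4, 5] use failure to commute with the separation operator as the test for independence.
- Reading eigenvalues from a triangular action on polynomials is the standard device of exact solvability, as in [2]. Here it is applied to operators instead of wave functions.
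- The common-eigenvalue step is Sylvester's classical criterion for $AX=XB$ to have a nonzero solution.

No result from the cited papers is used in the proof.

## 2. Proof of part (a)

The operator $L_j$ involves only the variables $s_j,\dots,s_n$, and it is built from $s_j$, $\partial_{s_j}$ and $L_{j+1}$. Descending induction on $j$ shows that the $L_j$ commute.

### Step 1. Write each separation operator in two ways

Put $\gamma_i=(n-i)/4$ and $D_i=s_i\partial_{s_i}$. Normalise the operators by

$$
M_0=-\tfrac14L_0,\qquad M_i=k_i^2\gamma_i^2-\tfrac14L_i\quad(1\le i\le n+1).
$$

The definition of $c_i$ says that $\tfrac14(L_i+c_i)=k_{i-1}^2\gamma_i^2-M_i$. The chain rule gives

$$
\begin{aligned}
\tfrac14\Big(\partial_r^2+\frac nr\partial_r\Big)&=s_0^{-1}D_0(D_0+2\gamma_1),\\
\tfrac14\big(\partial_{\theta_i}^2+(n-i)k_i\cot(k_i\theta_i)\partial_{\theta_i}\big)
&=k_i^2s_i^{-1}D_i(D_i+2\gamma_{i+1})-k_i^2D_i(D_i+2\gamma_i).
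\end{aligned}
$$

So the corrections $c_i$ complete the squares. With the notation

$$
T(z;k,\gamma,\eta,\beta)=k^2(z\partial_z+\gamma)^2-k^2z^{-1}(z\partial_z+\eta)^2+\frac{\beta}{4(z-1)},
$$

we have

$$
\begin{aligned}
M_0&=\tfrac14\omega^2s_0-s_0^{-1}(D_0+\gamma_1)^2+s_0^{-1}M_1,\\
M_i&=T(s_i;k_i,\gamma_i,\gamma_{i+1},\beta_i)+s_i^{-1}M_{i+1}\qquad(1\le i\le n).
\end{aligned}
\tag{1}
$$

Fix $i\in\{1,\dots,n\}$, and put $u=1/s_{i-1}$ and $v=s_i$. Solving the equation for $M_{i-1}$ in (1) for $M_i$ gives a second expression for $M_i$:

$$
M_i=T_u+u^{-1}M_{i-1}=T_v+v^{-1}M_{i+1}.
\tag{2}
$$

Here $T_v=T(v;k_i,\gamma_i,\gamma_{i+1},\beta_i)$, and

$$
T_u=\begin{cases}
T(u;k_{i-1},-\gamma_i,-\gamma_{i-1},\beta_{i-1}),& i\ge2,\\[2pt]
(u\partial_u-\gamma_1)^2-\omega^2/(4u^2),& i=1.
\end{cases}
$$

Let $\mathcal D$ be the algebra of differential operators with coefficients rational in $s_0,\dots,s_n$. Define two linear maps on $\mathcal D$:

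$$
P(O)=[M_i,O]-u^{-1}[M_{i-1},O],\qquad
Q(O)=[M_i,O]-v^{-1}[M_{i+1},O].
\tag{3}
$$

Both annihilate the identity operator $1$.

Let $\mu_j$ denote right multiplication by $M_j$. The $\mu_j$ commute with each other and with all left multiplications. We may therefore use the polynomial ring

$$
C=\mathbb C[\mu_{i-1},\mu_i,\mu_{i+1}]
$$

as a ring of scalars. (For $i=n$, $\mu_{n+1}$ is just a number.) By (2),

$$
P=T_u-\mu_i+u^{-1}\mu_{i-1},\qquad Q=T_v-\mu_i+v^{-1}\mu_{i+1}.
$$

Thus $P$ is an ordinary differential operator in $u$ over $C$, and $Q$ is one in $v$.

Take $(z,k)=(u,k_{i-1})$ for $P$ and $(z,k)=(v,k_i)$ for $Q$, and write $\partial=\partial_z$. Each of $P,Q$ has the form $k^2E$, where

$$
\begin{gathered}
E=\partial\sigma\partial+\tau\partial-\rho/\sigma,\\
\sigma=z^2+\cdots,\qquad \tau=(2\gamma-1)z+\cdots,\qquad \rho=(\mu_i/k^2-\gamma^2)z^2+\cdots .
\end{gathered}
\tag{4}
$$

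The coefficients $\sigma,\tau,\rho$ lie in $C[z]$, and the dots denote lower powers of $z$. Indeed, the operator $T(z;k,\gamma,\eta,\beta)$ gives

$$
\sigma=z(z-1),\quad \tau=(2\gamma-1)z-2\eta,\quad
\rho=\Big(\frac{\mu_i}{k^2}-\gamma^2\Big)\sigma+\Big(\eta^2-\frac{\mu_{i\pm1}}{k^2}\Big)(z-1)-\frac{\beta z}{4k^2}.
$$

The radial operator, with $\gamma=-\gamma_1$, gives

$$
\sigma=z^2,\qquad \tau=(2\gamma-1)z,\qquad \rho=(\mu_1-\gamma^2)z^2-\mu_0z+\omega^2/4.
$$

The lower coefficients will play no role.

### Step 2. A triangular matrix

Put $\delta=\sigma\partial$ and

$$
V_p=\{\,f+g\delta:\ f,g\in C[z],\ \deg f\le p,\ \deg g\le p-1\,\}.
$$

This is a free $C$-module of rank $2p+1$. Write $\equiv$ for equality modulo operators with right factor $E$. Adjoin a square root $\lambda$ of $\mu_i$. The ring $C[\lambda]=C\oplus C\lambda$ is again a polynomial ring. Put

$$
e(t)=t^2+2t\lambda .
$$

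**Lemma.** *There is a $C$-linear map $A:V_p\to V_p$ with $k^2E\,a\equiv Aa$ for all $a\in V_p$. Its eigenvalues are $e(jk)$ for $j=-p,\dots,p$.*

*Proof.* The product rule and the definition of $E$ give

$$
Ef=fE+2f'\delta+(\sigma f')'+\tau f',\qquad \delta^2=\sigma E+\rho-\tau\delta .
\tag{5}
$$

The second identity implies

$$
E\delta=\partial\delta^2+\tau\partial\delta-\rho\partial\equiv\rho'-\tau'\delta .
$$

Combining these three formulas,

$$
E(f+g\delta)\equiv\big((\sigma f')'+\tau f'+2\rho g'+\rho'g\big)+\big(2f+\sigma g'-\tau g\big)'\,\delta .
$$

Define $A(f+g\delta)$ to be $k^2$ times the right side. Then $A$ annihilates $V_0=C$ and preserves every $V_j$, so it is block triangular. By (4), its block on $V_j/V_{j-1}$ in the basis $z^j,\ z^{j-1}\delta$ is

$$
jk^2\begin{pmatrix} j+2\gamma&2(\mu_i/k^2-\gamma^2)\\ 2& j-2\gamma\end{pmatrix}.
\tag{6}
$$

This block has eigenvalues $j^2k^2\pm2jk\lambda=e(\pm jk)$. ∎

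### Step 3. A common eigenvalue gives a symmetry

Since $k_i/k_{i-1}$ is rational, there are positive integers $p,q$ with

$$
m:=pk_{i-1}=qk_i .
$$

Apply the lemma to $P$ and to $Q$. We obtain a matrix $A$ on $V_p^u$ and a matrix $B$ on $V_q^v$, where the superscript names the variable. **Both have the eigenvalue $e(m)$.**

Consider the map

$$
V_p^u\otimes_C V_q^v\longrightarrow\mathcal D,\qquad a\otimes b\longmapsto (ab)(1).
$$

It moves each $\mu_j$ to the right and replaces it by $M_j$.

This map is injective. To see it, let $h_j$ and $\xi_j$ be the principal symbols of $M_j$ and $\partial_{s_j}$. By (1), at each point $h_0,\dots,h_n$ arise from $\xi_0^2,\dots,\xi_n^2$ by an invertible triangular linear substitution. Separating by parity in $\xi_{i-1}$ and $\xi_i$ shows that the operators

$$
\partial_u^{\epsilon}\,\partial_v^{\epsilon'}M_0^{\alpha_0}\cdots M_n^{\alpha_n},
\qquad \epsilon,\epsilon'\in\{0,1\},\quad \alpha_j\ge0,
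\tag{7}
$$

have linearly independent principal symbols at each point. So in a combination of them with function coefficients, the terms of highest order cannot cancel. Injectivity follows.

Identify the tensor product with its image $N_{p,q}\subset\mathcal D$. Operators in $u$ commute with operators in $v$, and $P(1)=Q(1)=0$. Hence $P$ acts on $N_{p,q}$ as $A\otimes1$, and $Q$ acts as $1\otimes B$.

Every $O\in N_{p,q}$ is built from $u,v,\partial_u,\partial_v$ and $M_{i-1},M_i,M_{i+1}$. It therefore commutes with $M_j$ for $j>i$, and (3) becomes

$$
Q(O)=[M_i,O],\qquad (Q-P)(O)=u^{-1}[M_{i-1},O].
$$

Also, $O$ involves none of $s_0,\dots,s_{i-2}$. So if it commutes with $M_{i-1}$, then by (1) it commutes with $M_{i-2},\dots,M_0$. We have shown that

$$
O\in N_{p,q},\quad P(O)=Q(O)\quad\Longrightarrow\quad [M_j,O]=0\ \text{ for all } j\ne i.
\tag{8}
$$

Now choose eigenvectors $a$ of $A$ and $b$ of $B$ with eigenvalue $e(m)=m^2+2m\lambda$. After clearing denominators, their entries lie in $C[\lambda]$. Write

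$$
0\ne a\otimes b=X+\lambda Y,\qquad X,Y\in N_{p,q}.
$$

Both $P$ and $Q$ multiply this vector by $m^2+2m\lambda$. Comparing the coefficients of $1$ and $\lambda$ gives $P(X)=Q(X)$, $P(Y)=Q(Y)$, and

$$
[M_i,X]=m^2X+2m\,YM_i,\qquad [M_i,Y]=2m\,X+m^2Y .
\tag{9}
$$

By (8), $X$ and $Y$ commute with every $M_j$ for $j\neq i$, and in particular with $H$. Moreover $Y\ne0$, since otherwise (9) would force $X=0$ as well. Set $X_i=X$ and $Y_i=Y$.

### Step 4. Independence

Eliminating $X$ from (9) gives

$$
[M_i,[M_i,Y_i]]-2m^2[M_i,Y_i]+m^4Y_i=4m^2\,Y_iM_i .
$$

Let $y_i\neq0$ be the principal symbol of $Y_i$, and let $\{\cdot,\cdot\}$ be the Poisson bracket. The terms of order $\operatorname{ord}Y_i+2$ give

$$
\{h_i,\{h_i,y_i\}\}=4m^2y_ih_i\ne0 .
$$

Together with the commutation relations already proved, this yields

$$
\{h_i,y_i\}\ne0,\qquad \{h_i,y_l\}=0\quad(l\ne i),\qquad \{h_i,h_j\}=0 .
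\tag{10}
$$

The symbols are analytic, so all the $\{h_i,y_i\}$ and all the $\xi_j$ are nonzero on a dense open set. At a point of that set, suppose that

$$
\sum_{j=0}^n a_j\,dh_j+\sum_{l=1}^n b_l\,dy_l=0 .
$$

Evaluating on the Hamiltonian vector field of $h_i$ gives $b_i=0$, by (10). The matrix $(\partial h_j/\partial\xi_l)$ is triangular with nonzero diagonal, so all the $a_j$ vanish too. Thus the $2n+1$ symbols are functionally independent, and hence algebraically independent.

Finally, take a nonzero polynomial in $2n+1$ variables, and weight each variable by the order of the corresponding operator. Its part of highest weight is nonzero when evaluated on the symbols. That value is the principal symbol of the polynomial evaluated on the operators, in any ordering or symmetrisation. So the operators are algebraically independent. This proves (a). ∎

**Remark.** If $c_i$ is changed to $c_i+4\varepsilon$ with $\varepsilon\ne0$, the eigenvalues of $A$ involve $\sqrt{\mu_i-\varepsilon}$ while those of $B$ involve $\sqrt{\mu_i}$. The matrices then share no nonzero eigenvalue. As in [1], the corrections are necessary in the sense that the construction forces them.

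## 3. Proof of part (b)

For $n=3$, the metric is a warped product. The base is the flat plane $dr^2+r^2d\theta_1^2$, the fibre is a surface of constant curvature $k_2^2$, and the warping function is $w=r\sin(k_1\theta_1)$. Put

$$
\kappa=\frac{k_1^2-1}{r^2},\qquad \nu=\frac{k_2^2-k_1^2}{w^2}.
$$

In the orthonormal coordinate frame, $\operatorname{Hess}w=\operatorname{diag}(0,-\kappa w)$ and $|\nabla w|^2=k_1^2-\kappa w^2$.

By the standard warped product formulas, the mixed curvatures are given by $-\operatorname{Hess}w/w$, and the fibre plane has curvature $(k_2^2-|\nabla w|^2)/w^2$. So the curvature operator is diagonal, with sectional curvatures

$$
K_{01}=K_{02}=K_{03}=0,\qquad K_{12}=K_{13}=\kappa,\qquad K_{23}=\kappa+\nu .
$$

It follows that

$$
\mathrm{Ric}=\operatorname{diag}(0,\,2\kappa,\,2\kappa+\nu,\,2\kappa+\nu),\qquad
\mathcal R=6\kappa+2\nu,\qquad |\mathrm{Rm}|^2=8\kappa^2+4(\kappa+\nu)^2 .
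$$

In dimension four,

$$
W_{abcd}W^{abcd}=|\mathrm{Rm}|^2-2|\mathrm{Ric}|^2+\tfrac13\mathcal R^2=\tfrac43\nu^2 .
$$

Hence the Weyl tensor vanishes exactly when $k_1=k_2$, and $\mathcal W=-2\nu$. Finally, $-\mathcal R/6-\mathcal W/24=-\kappa-\nu/4=\hat V$. ∎

## 4. Two complements

We keep the notation of Step 3.

### 4.1 A closed formula

Put

$$
\Phi_t(x)=(x-e(t))(x-e(-t))=(x-t^2)^2-4t^2\mu_i,
$$

and define

$$
\begin{aligned}
\Pi&=\prod_{j=1}^{p-1}\Phi_{jk_{i-1}}(P)\ \prod_{j=1}^{q-1}\Phi_{jk_i}(Q)\ \big(u^pv^q\big),\\
Z_i&=\big(P^2+PQ+Q^2-2m^2(P+Q)+m^4-4m^2\mu_i\big)\,\Pi .
\end{aligned}
$$

Thus $Z_i$ is obtained from the function $s_i^q/s_{i-1}^p$ by the commutator maps (3) and right multiplication by $M_i$.

**Proposition 1.** *The operator $Z_i$ commutes with $M_j$ for all $j\ne i$. The eigenvectors in Step 3 can be chosen so that $Y_i=2m[M_i,Z_i]$. Then $X_i,Y_i,Z_i$ have orders exactly*

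$$
2(p+q),\qquad 2(p+q)-1,\qquad 2(p+q)-2 .
$$

*The theorem also holds with $Z_i$ in place of $Y_i$.*

*Proof.* The lemma and the Cayley–Hamilton theorem give $P\Phi_m(P)\Pi=0$ and $Q\Phi_m(Q)\Pi=0$. The difference of these equations is $(P-Q)Z_i=0$, so (8) applies.

Take

$$
a=\prod_{j=-p}^{p-1}\big(A-e(jk_{i-1})\big)u^p,\qquad
b=\prod_{j=-q}^{q-1}\big(B-e(jk_i)\big)v^q .
$$

By Cayley–Hamilton, $Aa=e(m)a$ and $Bb=e(m)b$.

By (6), the class of $(A-e(-m))u^p$ in $V_p/V_{p-1}$ is an $e(m)$-eigenvector with second coordinate $2pk_{i-1}^2\ne0$. Each of the other $2p-1$ factors multiplies it by a polynomial of degree one in $\lambda$. So the coefficient of $u^{p-1}\delta_u$ in $a$ has degree $2p-1$ in $\lambda$. Likewise, the coefficient of $v^{q-1}\delta_v$ in $b$ has degree $2q-1$. In particular, $a$ and $b$ are nonzero.

For this choice,

$$
X+\lambda Y=PQ\,(P-m^2+2m\lambda)(Q-m^2+2m\lambda)\,\Pi .
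$$

Since $Z_i=P(P+Q-2m^2)\Pi+\Phi_m(Q)\Pi$, we obtain

$$
Y=2m\,PQ(P+Q-2m^2)\Pi=2m\,Q(Z_i)=2m[M_i,Z_i].
$$

The maps $P,Q$ raise order by at most one, and $\mu_i$ raises it by two. With (9), this gives

$$
\operatorname{ord}X\le\operatorname{ord}Y+1\le\operatorname{ord}Z_i+2\le2(p+q).
$$

On the other hand, the degrees found above show that the expansion of $X$ in the operators (7) contains $\partial_u\partial_vM_i^{p+q-1}$. So $\operatorname{ord}X\ge2(p+q)$, and equality holds throughout.

The Poisson bracket of $h_i$ with the principal symbol of $Z_i$ is therefore a nonzero multiple of $y_i$. Hence (10), and the rest of Step 4, apply to the $Z_i$. ∎

For $k_1=2$ and $i=1$, we can take $(p,q)=(2,1)$. The orders are then $6,5,4$, as in the example in [1]. For $n=k_1=1$, the formula gives the familiar Cartesian integral

$$
Z_1=\tfrac12\big(\partial_y^2-\omega^2y^2+\beta_2/y^2\big),\qquad y=r\sin\theta_1 .
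$$

### 4.2 Polynomial closure

**Proposition 2.** *There are polynomials $F,G$ in $M_{i-1},M_i,M_{i+1}$ such that*

$$
[X_i,Y_i]=mY_i^2+F,\qquad X_i^2=mY_iX_i+Y_i^2M_i+G .
$$

*Together with (9), these relations show that the algebra generated by $X_i,Y_i,M_0,\dots,M_n$ closes polynomially. Moreover, $X_i,Y_i$ commute with $X_j,Y_j$ whenever $|i-j|>1$.*

*Proof.* Define operators $F,G$ by the two displayed equations. Let $N$ be the union of the $N_{p',q'}$ over all $p',q'$.

The $C$-module $N$ is stable under left multiplication by $u,v,\delta_u,\delta_v$, by the product rule and (5). It is also stable under left multiplication by $M_i$ and $M_{i+1}$, which act on it as $Q+\mu_i$ and $\mu_{i+1}$. Write each element of $N$ with its powers of $M_{i-1}$ on the far right. Since $M_{i-1}$ commutes with $X$ and $Y$, we get $NX\subset N$ and $NY\subset N$. Hence $F,G\in N$.

Put $S=XY+YX$. From (9) and the product rule,

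$$
\begin{aligned}
{}[M_i,Y^2]&=2m^2Y^2+2mS,\\
[M_i,[X,Y]]&=2m^3Y^2+2m^2S,\\
[M_i,YX]&=2mX^2+2m^2YX+2mY^2M_i,\\
[M_i,X^2]&=2m^2X^2+2m^3YX+4m^2Y^2M_i+2mSM_i .
\end{aligned}
$$

So $F$ and $G$ commute with $M_i$. They also commute with $M_{i\pm1}$, and are therefore annihilated by $P$ and $Q$.

By the lemma, the eigenvalue $0$ of each of $A$ and $B$ is simple, with eigenvector $1$. The common kernel of $P$ and $Q$ in $N$ is thus $C\cdot1$. This proves that $F$ and $G$ are polynomials in $M_{i-1},M_i,M_{i+1}$.

Finally, let $j\ge i+2$. The operators $X_j,Y_j$ involve only $s_{i+1},\dots,s_n$, and they commute with $M_{i-1},M_i,M_{i+1}$. They therefore commute with every element of $N$, including $X_i$ and $Y_i$. ∎
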